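\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}

\title[A short proof of Planck-scale mass equidistribution]
{A short proof of Planck-scale mass equidistribution on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Granville and Wigman proved that, for almost every energy level of the
two-dimensional flat torus, the $L^2$-mass of every eigenfunction is
equidistributed in balls that exceed the Planck scale by a power of the
logarithm, and that this is false for a smaller power. We give a short proof
of their theorem, in a wider range. It rests on the convergence of
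$\sum j^{-3/2}$ and on the parallelogram law.

In a last section, which that proof does not use, we show that the critical
power of the logarithm is $\frac12\log 3$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
A Laplace eigenfunction with eigenvalue $E$ oscillates at the \emph{Planck
scale} $E^{-1/2}$. Berry's random wave model \cite{Berry} suggests that the
$L^2$-mass of a typical eigenfunction is evenly spread at all much larger
scales. On the torus $\T^2=\R^2/\Z^2$ the following is known:

---\ Lester and Rudnick \cite{LR} obtained equidistribution in all balls of
radius $r>E^{-1/2+o(1)}$, along a density one subsequence of any orthonormal
basis of eigenfunctions;

---\ Granville and Wigman \cite{GW} reduced the factor $E^{o(1)}$ to a power
of $\log E$, for all the eigenfunctions of almost every eigenvalue, and showed
that some power of $\log E$ is then necessary;

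---\ Wigman and Yesha \cite{WY} and Sartori \cite{Sartori} found limit laws for
the mass of a ball with a random centre, under flatness assumptions on the
eigenfunction.

Our aim is to simplify the proof of the second result.

\subsection{Toral eigenfunctions}
Write $S$ for the set of positive integers that are sums of two squares, and
$S(N)=S\cap[1,N]$. By Landau's theorem \cite{Landau} there is a constant
$\kappa>0$ with
\begin{equation}
\label{eq:Landau}
\#S(N)\sim \kappa\,\frac{N}{\sqrt{\log N}}.
\end{equation}
A property holds for \emph{almost all} $n\in S$ if it fails for only
$o(\#S(N))$ elements of $S(N)$. In proving such a property we may assume that
$\sqrt N<n\le N$, so that $\log n\asymp\log N$.

For $n\in S$ put
\[
\Ec_n=\{\lambda\in\Z^2:\ |\lambda|^2=n\},\qquad r_2(n)=\#\Ec_n,\qquad
d_n=\min_{\lambda\ne\lambda'\in\Ec_n}|\lambda-\lambda'|.
\]
The set $\Ec_n$ is invariant under rotation by a right angle, and lies on a
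circle of length $2\pi\sqrt n$. Hence
\begin{equation}
\label{eq:trivial}
d_n\le\sqrt{2n}\qquad\text{and}\qquad d_n\le \frac{2\pi\sqrt n}{r_2(n)}.
\end{equation}
With $e(t)=e^{2\pi it}$, an \emph{eigenfunction of level $n$} will mean a
function
\[
f(y)=\sum_{\lambda\in\Ec_n}c_\lambda e(\langle\lambda,y\rangle),\qquad
\sum_{\lambda\in\Ec_n}|c_\lambda|^2=1;
\]
its eigenvalue is $4\pi^2n$. Its \emph{discrepancy} in the disc $B_x(r)$ of
centre $x$ and radius $r$ is
\[
D_f(x,r)=\frac1{\pi r^2}\int_{B_x(r)}|f(y)|^2\,dy-1.
\]
Here $f$ is viewed as a periodic function on $\R^2$, so that every $r>0$ is
allowed. For $r\le\frac12$ the disc is a geodesic ball of $\T^2$.

\subsection{The theorem of Granville and Wigman}
The three parts of the following statement are Theorem 1.2, Corollary 2.3 and
Corollary 3.2 of \cite{GW}, in the numbering of the arXiv version.

\begin{theorem}[Granville--Wigman]
\label{thm:main}
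Fix $\epsilon>0$.
\begin{enumerate}
\item Fix $C>0$, $0<\delta<\epsilon$ and $0<\eta<\epsilon-\delta$. If $n\in S$
satisfies the Bourgain--Rudnick condition $d_n>Cn^{1/2-\delta}$, then
\[
D_f(x,r)\ll n^{-3\eta/2}
\]
uniformly over eigenfunctions $f$ of level $n$, centres $x$, and radii
$r>n^{-1/2+\epsilon}$.

\item For almost all $n\in S$ we have $D_f(x,r)=o(1)$, uniformly over
eigenfunctions $f$ of level $n$, centres $x$, and radii
\[
r\ge \frac{(\log n)^{1+\frac{\log2}3+\epsilon}}{\sqrt n}.
\]

\item For almost all $n\in S$ there are a real eigenfunction $f$ of level $n$
and a radius
\[
r\ge \frac{(\log n)^{\frac{\log2}2-\epsilon}}{\sqrt n}
\]
with $D_f(0,r)\gg1$. Moreover, for each fixed $0<\gamma<1$, we have
$|D_f(x,r)|\gg_\gamma1$ for all $x\in\T^2$ outside a set of measure at most
$\gamma$.\footnote{In \cite{GW} this last clause is worded in terms of almost
all $x$. We have spelled out the sense in which it is proved there.}
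\end{enumerate}
\end{theorem}

The proof in \cite{GW} starts from the estimate
$D_f(x,r)\ll r_2(n)(rd_n)^{-3/2}$. The factor $r_2(n)$ then has to be
controlled, by the divisor bound in part (1) and by its normal order in part
(2). Our first observation is that this factor is unnecessary, because the
frequencies lie on a curve.

\begin{theorem}
\label{thm:discrepancy}
For every $n\in S$, every eigenfunction $f$ of level $n$, and all $x$ and
$r>0$,
\[
D_f(x,r)\ll (rd_n)^{-3/2},
\]
with an absolute implied constant.
\end{theorem}

The proof is Schur's test, used much as in Ingham's inequality for separated
frequencies \cite{Ingham}. It involves no arithmetic, and it gives part (1) at
once, including the endpoint $\eta=\epsilon-\delta$.

\subsection{On energy levels with close-by lattice points}
The bulk of the work behind part (2) is to show that $d_n$ is rarely small.
Bourgain and Rudnick \cite[proof of Lemma 5]{BR} bound the number of $n\le N$
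with $d_n\le M$ by $O(M\sqrt N\log N)$, which is too weak for this purpose.
Granville and Wigman save the square root of a logarithm by means of an
asymptotic count of classes of close pairs \cite[\S\S6.1--6.4]{GW}. That count
takes several pages, and involves greatest common divisors in $\Z[i]$, a case
for each unit, M\"obius inversion and repeated partial summation. We replace it
by the following inequality, whose proof is one paragraph.

\begin{theorem}
\label{thm:exceptions}
For all $M,N\ge1$,
\[
\#\{n\in S(N):\ d_n\le M\}\ \le\ 2M\sqrt N\sum_{m\in S(M^2)}\frac1m\ \ll\
M\sqrt N(\log 2M)^{1/2}.
\]
\end{theorem}

As in \cite{BR}, we write a short chord as a multiple of a primitive vector
$v$. As in \cite{GW}, the saving comes from counting norms in place of vectors.
The shortcut is the identity $4n=(a^2+b^2)|v|^2$ of section
\ref{sec:exceptions}, in which only the norm of $v$ appears and $(a,b)$ is
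confined to a rectangle. Theorems \ref{thm:discrepancy} and
\ref{thm:exceptions} give part (2) with the exponent $1$ in place of
$1+\frac{\log2}3$.

For part (3) we keep the two-frequency example and the pigeonhole argument of
\cite[\S3]{GW}, and include a proof of the required normal order by Tur\'an's
method \cite{Turan}. Beyond unique factorization in $\Z[i]$, the only
arithmetic results quoted in the proof of Theorem \ref{thm:main} are
\eqref{eq:Landau} and Mertens' estimate
\begin{equation}
\label{eq:Mertens}
\sum_{p\le y,\ p\equiv1\,(4)}\frac1p=\frac12\log\log y+O(1).
\end{equation}
We do not reprove the asymptotic formulas for close pairs in \cite{GW}, nor its
results on flat eigenfunctions and on individual circles. Theorem
\ref{thm:main} needs none of them.

\subsection{The critical exponent}
In \cite[Remark 3.3]{GW} it is guessed that a single critical exponent
separates parts (2) and (3), with no prediction for its value. Since Theorem
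\ref{thm:discrepancy} loses no power of $r_2(n)$, this becomes a question about
$d_n$ alone, which we answer.

\begin{theorem}
\label{thm:critical}
For almost all $n\in S$,
\[
d_n=\sqrt n\,(\log n)^{-\frac{\log3}2+o(1)}.
\]
Consequently Theorem \ref{thm:main} remains true when $1+\frac{\log2}3$ and
$\frac{\log2}2$ are both replaced by $\frac{\log3}2=0.5493\ldots$
\end{theorem}

This supplement needs a deeper input, Kubilius' prime number theorem in
sectors. We use the model of independent random angles from
\cite[Remark 3.3]{GW}, where the upper bound for $d_n$ is predicted and a second
moment argument is suggested. Kurlberg and Lester \cite{KL} used the same model
to show that the spacings of $\Ec_n$ are typically Poissonian. The constant
$\log3$ occurs for the same reason in the work of Erd\H{o}s--Hall \cite{EH} and
Maier--Tenenbaum \cite{MT} on close divisors of an integer.

\subsection{Outline of the paper}
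Parts (1), (2) and (3) of Theorem \ref{thm:main} are proved in sections
\ref{sec:discrepancy}, \ref{sec:exceptions} and \ref{sec:limitations}
respectively, the first two by way of Theorems \ref{thm:discrepancy} and
\ref{thm:exceptions}. Section \ref{sec:critical} contains the proof of Theorem
\ref{thm:critical}.

\section{Proof of Theorem \ref{thm:discrepancy}}
\label{sec:discrepancy}

By translation, scaling and rotation, for every $\xi\in\R^2$ we have
\begin{equation}
\label{eq:average}
\frac1{\pi r^2}\int_{B_x(r)}e(\langle\xi,y\rangle)\,dy
=e(\langle\xi,x\rangle)\,h(r|\xi|),
\end{equation}
where
\[
h(t)=\frac4\pi\int_0^1\sqrt{1-s^2}\,\cos(2\pi ts)\,ds,\qquad h(0)=1.
\]
We need only the following classical bound, whose proof is recalled at the end
of this section.

\begin{lemma}
\label{lem:decay}
For all $t>0$ we have $h(t)\ll t^{-3/2}$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:discrepancy} assuming Lemma
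\ref{lem:decay}]
Expand $|f|^2$ and apply \eqref{eq:average}. The diagonal terms add up to $1$.
In the others we use
$2|c_\lambda c_{\lambda'}|\le|c_\lambda|^2+|c_{\lambda'}|^2$, and obtain
\[
|D_f(x,r)|\le\sum_{\lambda}|c_\lambda|^2\sum_{\lambda'\ne\lambda}
\big|h(r|\lambda-\lambda'|)\big|.
\]
Travel from $\lambda$ to $-\lambda$ along either semicircle. The $j$th point
$\lambda'\in\Ec_n$ after $\lambda$ is reached after an arc of length at least
$jd_n$, so that $|\lambda-\lambda'|\ge\frac2\pi jd_n$. The inner sum is therefore
\[
\ll\sum_{j\ge1}(rjd_n)^{-3/2}\ll(rd_n)^{-3/2},
\]
and $\sum_\lambda|c_\lambda|^2=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (1)]
The hypotheses give $rd_n>Cn^{\epsilon-\delta}\ge Cn^\eta$. Now apply Theorem
\ref{thm:discrepancy}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:decay}]
As $|h|\le1$, we may assume that $t>1$. Integration by parts gives
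\[
h(t)=\frac2{\pi^2t}\int_0^1g(s)\sin(2\pi ts)\,ds,\qquad
g(s)=\frac s{\sqrt{1-s^2}}\le\frac1{\sqrt{1-s}}.
\]
The range $s>1-1/t$ contributes $O(t^{-1/2})$ to the integral. Since $g$ is
increasing, the second mean value theorem shows that the remaining range
contributes $\ll g(1-1/t)/t\le t^{-1/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:exceptions}}
\label{sec:exceptions}

\begin{proof}[Proof of Theorem \ref{thm:exceptions}]
Let $n\in S(N)$, and let $\lambda,\lambda'\in\Ec_n$ satisfy
$|\lambda-\lambda'|=d_n\le M$. Write $\lambda-\lambda'=av$, where $a$ is a
positive integer and $v=(v_1,v_2)\in\Z^2$ is primitive, and put
$m=|v|^2\in S$. The integer vector $\lambda+\lambda'$ is orthogonal to
$\lambda-\lambda'$, and is non-zero by \eqref{eq:trivial}. So it equals
$\pm b(-v_2,v_1)$ for a positive integer $b$. By the parallelogram law,
\[
4n=|\lambda-\lambda'|^2+|\lambda+\lambda'|^2=(a^2+b^2)\,m.
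\]
Thus $n$ is determined by the triple $(m,a,b)$, and
\[
m\le M^2,\qquad 1\le a\le\frac M{\sqrt m},\qquad
1\le b\le\frac{2\sqrt N}{\sqrt m}.
\]
Each $m$ allows at most $2M\sqrt N/m$ pairs $(a,b)$, which is the first
inequality. The second holds because, by \eqref{eq:Landau}, the elements of $S$
in $[2^{j-1},2^j)$ contribute $O(j^{-1/2})$ to $\sum 1/m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (2)]
Take $M=\sqrt N/(\log N)^{1+\epsilon/2}$ in Theorem \ref{thm:exceptions}. The
number of exceptions is $\ll N/(\log N)^{1/2+\epsilon/2}=o(\#S(N))$. Hence
\[
d_n\gg \frac{\sqrt n}{(\log n)^{1+\epsilon/2}}
\]
for almost all $n\in S$. For these $n$, Theorem \ref{thm:discrepancy} gives
$D_f(x,r)\ll(\log n)^{-3\epsilon/4}$ for all $f$, all $x$ and all
$r\ge(\log n)^{1+\epsilon}/\sqrt n$. This range contains the required one.
\end{proof}

\section{Limitations on equidistribution}
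\label{sec:limitations}

The example of \cite[Proposition 3.1]{GW} shows that $1/d_n$ is the right scale
in Theorem \ref{thm:discrepancy}.

\begin{proposition}
\label{prop:example}
Let $\lambda,\lambda'\in\Ec_n$ satisfy $|\lambda-\lambda'|=d_n$, and let
$r=1/(6d_n)$. There is a real eigenfunction $f$ of level $n$ such that, for all
$x$,
\[
D_f(x,r)=h(\tfrac16)\cos(2\pi\langle\lambda-\lambda',x\rangle)
+O\big((d_n/\sqrt n)^{3/2}\big).
\]
Moreover $h(\frac16)\ge\frac12$.
\end{proposition}

\begin{proof}
Take $f(y)=\cos A+\cos B$, where $A=2\pi\langle\lambda,y\rangle$ and
$B=2\pi\langle\lambda',y\rangle$. Then
\[
f^2=1+\cos(A-B)+\cos(A+B)+\tfrac12\cos2A+\tfrac12\cos2B.
\]
By \eqref{eq:trivial} we have $|\lambda+\lambda'|^2=4n-d_n^2\ge2n$, so the last
three terms have frequencies of length at least $\sqrt{2n}$. In particular $f^2$
has mean $1$, and the formula follows from \eqref{eq:average} and Lemma
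\ref{lem:decay}. Finally $\cos(\pi s/3)\ge\frac12$ on $[0,1]$, so that
$h(\frac16)\ge\frac12h(0)$.
\end{proof}

Call a prime \emph{split} if it is $\equiv1\pmod4$, and let $\omega_1(n)$ be the
number of distinct split primes dividing $n$. Factorization in $\Z[i]$ gives
$r_2(n)\ge2^{\omega_1(n)}$ for $n\in S$. From now on $N$ is large and
\[
L=\log\log N.
\]

\begin{lemma}
\label{lem:normal}
For almost all $n\in S(N)$ we have $\omega_1(n)=(\frac12+o(1))L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}, part (3), assuming Lemma
\ref{lem:normal}]
By \eqref{eq:trivial} and the lemma, almost all $n\in S$ satisfy
\[
d_n\le\sqrt n\,(\log n)^{-\frac{\log2}2+o(1)}.
\]
For these $n$ the radius in Proposition \ref{prop:example} is as large as
required, and the error term there is $o(1)$. Hence
$D_f(0,r)\ge\frac12-o(1)$. Next, $\langle\lambda-\lambda',x\rangle$ is uniformly
distributed modulo $1$ as $x$ ranges over $\T^2$. So the cosine is at least
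$\gamma$ in absolute value outside a set of measure
$\frac2\pi\arcsin\gamma\le\gamma$, and outside that set
$|D_f(x,r)|\ge\gamma/2-o(1)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:normal}]
Draw $n$ uniformly from $S(N)$, and put $y=N^{1/\sqrt L}$. If $q$ is a product
of split primes, then $qm\in S$ if and only if $m\in S$. So \eqref{eq:Landau}
gives, uniformly for such $q\le y^2$,
\begin{equation}
\label{eq:divides}
\Pb(q\mid n)=\frac{\#S(N/q)}{\#S(N)}=\frac{1+o(1)}q.
\end{equation}
Let $w$ be the number of split primes $p\le y$ dividing $n$, so that
$0\le\omega_1(n)-w\le\sqrt L$. Let $H$ be the sum in \eqref{eq:Mertens}, so that
$H\sim L/2$. Taking $q=p$ and $q=pp'$ in \eqref{eq:divides}, we find that
\[
\E[w]=(1+o(1))H,\qquad \E[w^2]\le(1+o(1))(H^2+H).
\]
The variance of $w$ is thus $o(L^2)$, and Chebyshev's inequality gives the
lemma.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

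\section{The best possible exponent}
\label{sec:critical}

\subsection{Reduction to regular energy levels}
Identify $\Z^2$ with $\Z[i]$. We shall use the following theorem of Kubilius
\cite{Kubilius}, in the form given in \cite[Theorem 4]{FKW}. There is an
absolute constant $c>0$ such that, uniformly for
$0\le\alpha\le\beta\le2\pi$, the number of Gaussian primes $\varpi$ with
$|\varpi|^2\le X$ and $\alpha\le\arg\varpi\le\beta$ is
\begin{equation}
\label{eq:Kubilius}
\frac2\pi(\beta-\alpha)\int_2^X\frac{dt}{\log t}
+O\big(Xe^{-c\sqrt{\log X}}\big).
\end{equation}

Put
\[
\rho(n)=\frac{d_n}{\sqrt n}
=\min_{\lambda\ne\lambda'\in\Ec_n}\Big|\frac\lambda{\lambda'}-1\Big|,
\qquad Q=(\log N)^2,\qquad z=\exp(L^3).
\]
The intervals $(ze^{j/Q},ze^{(j+1)/Q}]$, for $j=0,1,2,\dots$, will be called
\emph{boxes}. Every $n\in S$ can be written uniquely as
\[
n=\ell\,m\,p_1\cdots p_k,
\]
where $\ell$ has no split prime factor, $m$ is a product of split primes
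$\le z$, and $z<p_1\le\dots\le p_k$ are split primes. We call $n$
\emph{regular} if
\begin{enumerate}
\item[(a)] the primes $p_1,\dots,p_k$ lie in $k$ different boxes;
\item[(b)] $\rho(m)>L^{-7}$;
\item[(c)] $L/3\le k\le 2L/3$.
\end{enumerate}
By \eqref{eq:trivial}, condition (b) implies that
\begin{equation}
\label{eq:r2m}
r_2(m)\ll L^7.
\end{equation}

\begin{lemma}
\label{lem:regular}
Almost all $n\in S(N)$ are regular and have $k=(\frac12+o(1))L$.
\end{lemma}

\begin{lemma}
\label{lem:gap}
With $o(\#S(N))$ exceptions, the regular $n\le N$ satisfy
\begin{equation}
\label{eq:gap}
L^{-15}\,3^{-k}\ll\rho(n)\ll L\,3^{-k}.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:critical} assuming Lemmas
\ref{lem:regular} and \ref{lem:gap}]
The two lemmas give $\rho(n)=(\log n)^{-\frac{\log3}2+o(1)}$ for almost all
$n\in S$. For these $n$, the improved part (2) follows from Theorem
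\ref{thm:discrepancy}, and the improved part (3) follows from Proposition
\ref{prop:example} exactly as in section \ref{sec:limitations}.
\end{proof}

\subsection{Most energy levels are regular}

\begin{proof}[Proof of Lemma \ref{lem:regular}]
If (a) fails, then $pp'\mid n$ for some primes with $z<p\le p'\le pe^{1/Q}$.
Since $z>Q$, each $p$ allows $O(p/Q)$ values of $p'$. The number of such
$n\le N$ is therefore
\[
\ll\sum_{p\le N}\frac pQ\cdot\frac N{p^2}\ll\frac{NL}Q=o(\#S(N)).
\]

For (b), draw $n$ uniformly from $S(N)$. We bound $\Pb(p^j\mid n)$ by
\eqref{eq:divides} if $p^j\le y^2$, and trivially by $O(\sqrt{\log N}/p^j)$
otherwise. This gives
\[
\E[\log m]=\sum_{\substack{p\le z\\ p\text{ split}}}\ \sum_{j\ge1}
\Pb(p^j\mid n)\log p\ll\log z+\frac{z\sqrt{\log N}}{y^2}\ll L^3.
\]
So almost all $n$ have $m\le Z:=\exp(L^4)$, and we note that $Z\le y^2$. For
$X\ge1$, Theorem \ref{thm:exceptions} with $M=L^{-7}\sqrt X$ shows that
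$O(L^{-7}X(\log2X)^{1/2})$ elements $m\in S(X)$ have $\rho(m)\le L^{-7}$ (there
are none if $M<1$). By \eqref{eq:divides} and a dyadic decomposition, the
probability that $m\le Z$ and (b) fails is
\[
\ll\sum_{\substack{m\in S(Z)\\ \rho(m)\le L^{-7}}}\frac1m
\ll L^{-7}(\log Z)^{3/2}=\frac1L.
\]

Finally, if (a) and (b) hold then \eqref{eq:r2m} gives
\[
k=\omega_1(n)-\omega_1(m)=\omega_1(n)+O(\log L).
\]
Lemma \ref{lem:normal} now yields the estimate for $k$, and hence (c).
\end{proof}

\subsection{Random angles}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Sort all the regular elements of $S$ into classes, according to $\ell$, $m$ and
the boxes containing $p_1,\dots,p_k$. Within a class, each $p_j$ ranges freely
over the split primes of its box. Two members of a class have ratio at most
$e^{k/Q}\le2$, so the classes that meet $[1,N]$ are disjoint subsets of $S(2N)$.
As $\#S(2N)\ll\#S(N)$, it suffices to show that a uniformly random member $n$
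of any one class satisfies \eqref{eq:gap} with probability $1-O(1/L)$.

To draw $n$, choose $\varpi_1,\dots,\varpi_k$ independently, with $\varpi_j$
uniform among the Gaussian primes whose norm is a split prime in the $j$th box
of the class, and put $p_j=|\varpi_j|^2$. Each split prime arises from eight
Gaussian primes, so $n$ is uniform. Write
$\varpi_j/\overline{\varpi_j}=e(\phi_j)$ with $0\le\phi_j<1$, and fix
$\sigma\in\Ec_\ell$. The points of $\Ec_n$ are the products
\[
\sigma\mu\,\varpi_1^*\cdots\varpi_k^*,\qquad \mu\in\Ec_m,\quad
\varpi_j^*\in\{\varpi_j,\overline{\varpi_j}\},
\]
and these are distinct by unique factorization. Therefore
\begin{equation}
\label{eq:rho}
\rho(n)=\min\Big|\frac\mu{\mu'}\,e(\langle\nu,\phi\rangle)-1\Big|,
\end{equation}
where $\phi=(\phi_1,\dots,\phi_k)$, and the minimum is over $\mu,\mu'\in\Ec_m$
and $\nu\in\{-1,0,1\}^k$ such that $\mu\ne\mu'$ or $\nu\ne0$.

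\medskip
\emph{Passing to uniform angles.} Let $F_j(t)=\Pb(\phi_j\le t)$. For
$0\le t<1$, the event $\phi_j\le t$ says that $\varpi_j$ lies in one of two
sectors of angle $\pi t$. Apply \eqref{eq:Kubilius} at both ends of the box
$(X,Xe^{1/Q}]$, absorbing the $O(\sqrt X)$ Gaussian primes of non-prime norm
into the error term. The integral of $1/\log t$ over the box is
$\gg X/(Q\log X)$, so
\[
|F_j(t)-t|\ll Q(\log X)e^{-c\sqrt{\log X}}.
\]
Since $\log X\ge L^3$ and $Q=e^{2L}$, we have $|F_j(t)-t|\le1/Q$ on $[0,1]$ for
large $N$. We may realize the $\phi_j$ as $\inf\{t:F_j(t)\ge u_j\}$, where
$u_1,\dots,u_k$ are independent and uniform on $(0,1)$, and then
$|\phi_j-u_j|\le1/Q$. Let $\rho^*$ be the minimum in \eqref{eq:rho} with
$u=(u_1,\dots,u_k)$ in place of $\phi$. By (c) we have $3^k\le\log N$, so
\[
|\rho(n)-\rho^*|\le2\pi k/Q=o(L^{-15}3^{-k}).
\]
It remains to prove \eqref{eq:gap} for $\rho^*$.

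\medskip
\emph{The lower bound.} The terms of the minimum with $\nu=0$ exceed $L^{-7}$,
by (b). By \eqref{eq:r2m} there are $O(L^{14}3^k)$ terms with $\nu\ne0$. In each
of them $\langle\nu,u\rangle$ is uniform modulo $1$, so the term is at most
$L^{-15}3^{-k}$ with probability $O(L^{-15}3^{-k})$. Hence
$\rho^*>L^{-15}3^{-k}$ with probability $1-O(1/L)$.

\medskip
\emph{The upper bound.} Select one vector from each of the $(3^k-1)/2$ pairs
$\pm\nu\ne0$. Any two selected vectors $\nu,\nu'$ are linearly independent, as
their entries lie in $\{-1,0,1\}$. Thus
\[
\E\big[e(\langle a\nu+b\nu',u\rangle)\big]=0
\qquad\text{for all }(a,b)\in\Z^2\setminus\{0\},
\]
which says that $\langle\nu,u\rangle$ and $\langle\nu',u\rangle$ are independent
and uniform modulo $1$. Let $Y$ count the selected $\nu$ for which
$\langle\nu,u\rangle$ is within $L3^{-k}$ of an integer. By (c) we have
$L3^{-k}<\frac12$, so $\E[Y]=L(1-3^{-k})$. Being a sum of pairwise independent
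indicators, $Y$ has variance at most $\E[Y]$, and so $\Pb(Y=0)\ll1/L$. When
$Y\ge1$, the choice $\mu=\mu'$ gives $\rho^*\le2\pi L3^{-k}$.
\end{proof}

\end{document}
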